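# Malleable cavity traps at the diffraction limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Driving several transverse modes of a non-degenerate optical cavity creates a trapping potential that is a sum of mode intensities with non-negative weights. Existing proposals for uniform traps choose the weights to cancel derivatives at the center. With modes up to order $N$, this gives walls of relative width $\delta\sim N^{-1/2}$. We construct non-negative weights that give $\delta\sim N^{-2/3}$ with no background light, and that reach the diffraction limit $\delta\sim N^{-1}$ with a background growing only logarithmically. We also determine the exact leading cost. For $\delta=N^{-\gamma}$ with $2/3<\gamma<1$, the least possible light shift at the trap center is $[(\gamma-2/3)/\pi+o(1)]\ln N$ times the wall height. The designs extend to three dimensions in a crossed bow-tie cavity. With a larger background, any bounded mirror-symmetric landscape, including an array of wells with programmable depths, can be produced at diffraction-limited resolution.

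## 1. Introduction

Optical box traps have made homogeneous quantum gases a routine subject of experiment [1, 2]. Their quality is set by the flatness of the floor and the steepness of the walls. Both are usually obtained by shaping free-space beams with spatial light modulators, axicons or micromirror arrays [2, 3].

Naik *et al.* [4] introduced a different platform, in which the transverse modes of a traveling wave cavity are driven at their separate resonance frequencies. They produced Bose–Einstein condensates in one and two wells and split a thermal cloud into four. They also proposed that general even potentials could be assembled from the modes, and tabulated weights for a uniform potential with up to six modes. López-Vázquez *et al.* [5] later demonstrated the two-mode flat-top. At every order, this flatness criterion gives Gori's flattened Gaussian [6], whose modal weights were studied by Borghi and Santarsiero [7]. The weights of a general profile follow from an exact inversion formula [8]. Incoherent sums have also been fitted numerically to super-Gaussian targets [9], and coherent superpositions have been used to design monomial potentials [10].

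However, a mode cannot carry negative power, and the inversion formula generally returns weights of both signs. To our knowledge, it has not been determined how sharp a trap non-negative weights allow, or what that sharpness costs.

In this article we answer both questions for large mode order. We first describe the model and show that arbitrary even landscapes can be produced on a flat background. We then turn to uniform traps, for which the necessary background is far smaller and its leading term can be found exactly. The work is theoretical, and the proofs are in the appendices. Adding a background to restore positivity is a familiar idea in ghost projection [11], and the length scale behind the exponent $2/3$ is the Airy scale of oscillator states at a turning point [12]. The new results are the constructions and the matching bounds.

## 2. Potentials synthesized from cavity modes

### 2.1 Mode structure and trap quality

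We measure a transverse coordinate $x$ in units of $w/\sqrt2$, where $w$ is the waist, and write

$$\psi_n(x)=\frac{H_n(x)e^{-x^2/2}}{(2^nn!\sqrt\pi)^{1/2}},\qquad E_n=2n+1,\qquad u=x^2 .$$

These functions obey $|\psi_n|\le1$, $\psi_n''=(u-E_n)\psi_n$, and Mehler's formula

$$\sum_{n\ge0}z^n\psi_n(x)^2=\frac{1}{\sqrt{\pi(1-z^2)}}\exp\Big(-u\,\frac{1-z}{1+z}\Big),\qquad |z|<1. \tag{1}$$

For $x\ge\sqrt{E_n}$, the function $\psi_n^2$ is convex and tends to zero, so it is decreasing.

As in [4], beat notes between modes are taken to be fast compared with the atomic motion. The atoms then see an attractive potential proportional to $-I$, where

$$I(x)=\sum_{n=0}^Np_n\psi_n(x)^2,\qquad p_n\ge0. \tag{2}$$

We call (2) a *profile of order $N$*. The weight $p_n$ is proportional to the circulating power in mode $n$.

Let $0<\varepsilon\le1/2$ and $0<\delta\le1$. A profile is an *$(\varepsilon,\delta,D)$-box* if, for some $a>0$,

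$$I\ge D\ \text{ for }|x|\le a,\qquad I\le D+\varepsilon\ \text{ for all }x,\qquad I\le D-1\ \text{ for }|x|\ge(1+\delta)a. \tag{3}$$

The unit of energy is the wall height. Thus $\varepsilon$ is the ripple of the floor, $\delta$ is the relative wall width, and $D\ge1$ is the light shift on the floor. A trap with a dark exterior has $D\simeq1$.

The quantity $D$ is the natural cost of a design. Photon scattering is proportional to it, and relative errors of at most $\xi$ in the powers change $I$ by at most $\xi(D+\varepsilon)$. We write $D_N(\varepsilon,\delta)$ for the infimum of $D$ over boxes of order $N$, and set

$$\Lambda=\ln(1/\varepsilon),\qquad L=\ln(4D/\varepsilon).$$

The letters $c$ and $C$ denote positive constants, which are absolute unless stated otherwise.

The flatness conditions of [4] require the first $2N+1$ derivatives to vanish at the center. In one dimension their solution is the maximally flat profile [6, 7]

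$$F_N(u)=e^{-u}\sum_{k=0}^N\frac{u^k}{k!}. \tag{4}$$

### 2.2 Arbitrary landscapes and arrays of wells

Although (4) has soft walls, its weights are positive, so it can serve as a background from which power is removed. Let $g_\sigma(x)=(\sigma\sqrt\pi)^{-1}e^{-x^2/\sigma^2}$.

**Theorem 1.** *Let $\varepsilon\le1/N$, $N\ge200\Lambda$ and $\sigma^2=200\Lambda/N$. For every even function $V$ with $|V|\le1$ that vanishes for $|x|>\sqrt N/2$, there is a profile of order $N$ such that*

$$\big|I(x)-(V*g_\sigma)(x)-4NF_N(x^2)\big|\le\varepsilon\qquad\text{for all }x.$$

*The weights are affine functions of $V$. The background $4NF_N$ is within $\varepsilon$ of its maximum for $x^2\le N/2$.*

Take $V$ constant on cells of width $4\sigma\sqrt\Lambda$. On the central half of each cell, $V*g_\sigma$ differs from $V$ by at most $2\varepsilon$. This gives of order $N/\Lambda$ flat-bottomed wells, whose depths are independent apart from mirror symmetry. Linear ramps of the powers interpolate between any two landscapes, for example between one well and several, while the background stays fixed.

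### 2.3 Uniform potentials

***The maximally flat design.*** The walls of (4) remain soft unless the light shift is enormous.

**Proposition 2.** *If a multiple of $F_N$ is an $(\varepsilon,\delta,D)$-box, then $\delta\ge c\Lambda/\sqrt{NL}$.*

***The optimal design.*** Our main result gives the least light shift over all non-negative weights. Define

$$X=\max\Big\{0,\ \ln\frac1{\delta N^{2/3}}\Big\}.$$

**Theorem 3.** *For every $0<\varepsilon\le1/2$ and $\theta>0$ there is a constant $C_{\varepsilon,\theta}$ such that, whenever $C_{\varepsilon,\theta}/N\le\delta\le1$,*

$$\frac X\pi-\frac{\ln(1+X)}{3\pi}-C\ \le\ D_N(\varepsilon,\delta)\ \le\ \Big(\frac1\pi+\theta\Big)X+C_{\varepsilon,\theta}. \tag{5}$$

In particular, walls of width $C_{\varepsilon,\theta}/N$ require a light shift of only about $(\ln N)/3\pi$. The lower bound comes from the first part of the next theorem, which holds for every $N\ge1$.

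**Theorem 4.** *Every $(\varepsilon,\delta,D)$-box of order $N$ satisfies*

$$\text{(a)}\quad\delta\ge c\,N^{-2/3}D^{-1/3}e^{-\pi D},\qquad\qquad\text{(b)}\quad\delta\ge\frac{c\,\Lambda^2}{L\max\{L,N\}}.$$

*Part (b) also holds for coherent superpositions of the same modes.*

Part (b) identifies $1/N$ as the diffraction limit. The following table collects the consequences for fixed $\varepsilon$, $\delta=N^{-\gamma}$ and large $N$. Its constants depend on $\varepsilon$.

| Range of $\gamma$ | Light shift, maximally flat design | Least light shift, any non-negative weights |
|---|---|---|
| $1/2<\gamma\le2/3$ | at least $\exp(cN^{2\gamma-1})$ | bounded |
| $2/3<\gamma<1$ | at least $\exp(cN^{2\gamma-1})$ | $[(\gamma-2/3)/\pi+o(1)]\ln N$ |
| $1<\gamma\le2$ | at least $\exp(cN^{2\gamma-1})$ | at least $\exp(cN^{\gamma-1})$ |

Thus the number of modes needed for a given wall width falls from order $\delta^{-2}$ to order $\delta^{-3/2}$ at bounded light shift. It falls to order $\delta^{-1}$ at logarithmic light shift.

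When the ripple is very small, the dependence on $\varepsilon$ is also sharp.

**Corollary 5.** *If $\varepsilon\le1/N$ and $N\ge C\Lambda$, the least wall width among boxes of order $N$ with $D\le CN$ lies between $c\Lambda/N$ and $C\Lambda/N$.*

***Weights for a dark exterior.*** The first improvement has a simple formula. Fix a smooth function $\kappa\ge0$ supported in $(1/2,1)$ with $\int\kappa=1$, and put

$$A=\frac N{10},\qquad q_\sigma(E)=2\int\kappa(y)\,(A+\sigma y-E)_+^{-1/2}\,dy. \tag{6}$$

The integrand is understood to vanish where $A+\sigma y\le E$. Choose $\sigma=C(N/\varepsilon)^{1/3}$ and suppose that $\sigma\le A$. Then weights proportional to $q_\sigma(E_n)$ give a box with $D\le1+\varepsilon$ and $\delta=O(\varepsilon^{-1/3}N^{-2/3})$. By Theorem 4(a), the exponent $2/3$ cannot be improved at bounded $D$.

***Origin of the logarithm.*** The following picture motivates the proofs. Near the wall, a high-order mode is a standing wave whose mean intensity equals its modulation amplitude. Its phase changes rapidly with $n$, so choosing which modes to drive selects the phase.

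A unit step contains modulation $dk/(\pi k)$ at wavenumber $k$. Wavenumbers below the Airy value $a^{1/3}$ are supplied by the turning points of the modes. Those between $a^{1/3}$ and $1/(\delta a)$ must come from standing waves, which bring an equal amount of mean light. For $a\sim\sqrt N$, the integral over this range is $X/\pi$.

***Three dimensions.*** Consider the geometry of [4], with two non-interfering arms along $x$ and $y$. Measure $x$ and $y$ using the horizontal waist, and $z$ using the vertical waist. As in [4], we treat the beams as collimated across the trap and assume that gravity is compensated.

Given a one-dimensional box, drive $\mathrm{TEM}_{mn}$ with weight $p_mp_n/D$. The total intensity is

$$I_{3\mathrm D}=I(z)\,[I(x)+I(y)]/D .$$

By (3), it is at least $2D$ in the cube of half-side $a$ and at most $2D+5\varepsilon$ everywhere. Outside the cube of half-side $(1+\delta)a$, it is at most $2D-1+3\varepsilon$. For small $\varepsilon$, all the constructions above therefore give three-dimensional boxes with the same wall width and twice the light shift.

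This uses off-diagonal modes. The diagonal family $\mathrm{TEM}_{jj}$ suggested in [4] does not give a flat three-dimensional trap with the tabulated weights. For example, $\mathrm{TEM}_{11}$ vanishes on the plane $z=0$, so it cannot cancel the curvature of $\mathrm{TEM}_{00}$ there.

## 3. Conclusion and future prospects

A non-degenerate cavity can produce walls as sharp as diffraction allows, even though its modes add only in intensity. The price is a logarithmic background with leading coefficient $1/\pi$.

***Few modes.*** The constructions are asymptotic, and their constants have not been optimized. We make no quantitative claim of a gain for the six modes tabulated in [4]. For given $N$, $a$, $\delta$ and $\varepsilon$, minimizing $D$ subject to (3) is a linear program, which would be the natural way to design a particular experiment.

***Real resonators.*** Mirror apertures, selective coupling to high-order modes and diffraction along the arms will limit the usable $N$. These effects lie outside the model (2).

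***Splitting condensates.*** Theorem 1 supplies a large family of time-dependent potentials. Finding ramps within it that preserve coherence is a separate dynamical problem.

## Appendix A. Flat backgrounds and arbitrary landscapes

***Weights of $F_N$.*** Setting $z=s/(2-s)$ in (1) gives

$$e^{-u}e^{su}=2\sqrt\pi\,(1-s)^{1/2}\sum_ns^n(2-s)^{-n-1}\psi_n^2 .$$

Divide by $1-s$ and take the coefficient of $s^N$. Then $F_N=\sum_{n\le N}f_n\psi_n^2$, where

$$f_n=2\sqrt\pi\,[s^{N-n}]\,(1-s)^{-1/2}(2-s)^{-n-1}>0 .$$

The numbers $f_n/\sqrt\pi$ are those tabulated in [4].

The coefficients of $(1-s)^{-1/2}$ up to order $N$ are at least $1/(2\sqrt N)$. The factor $(2-s)^{-n-1}$ is the generating function of a non-negative integer random variable with mean $n+1$. For $N\ge4$ and $n\le N/4$, Markov's inequality shows that this variable is at most $N-n$ with probability at least $1/2$. Hence

$$f_n\ge\frac1{2\sqrt N}\qquad(N\ge4,\ n\le N/4). \tag{A1}$$

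Put $m=N+1$. The function $G=1-F_N$ is the probability that a Poisson variable of mean $u$ is at least $m$. The Chernoff bound gives

$$G(u)\le e^{-r^2/2m},\qquad r=(m-u)_+ . \tag{A2}$$

***Proof of Proposition 2.*** Let $I=\lambda F_N$, so that $D\le\lambda\le D+\varepsilon$. By (3), $G$ rises from $\varepsilon/\lambda$ to $1/\lambda$ on a subinterval of $[a^2,(1+\delta)^2a^2]$. On that subinterval $G\ge e^{-L}$, so (A2) gives $r\le\sqrt{2mL}$.

Since $G'(u)=e^{-u}u^N/N!$, we have

$$\frac{G(u)}{uG'(u)}=\int_0^\infty e^{-mv+u(1-e^{-v})}dv\ \ge\int_0^\infty e^{-rv-mv^2/2}dv\ \ge\frac c{r+\sqrt m}.$$

Thus $d\ln G/d\ln u\le C\sqrt{NL}$ on the subinterval. Integration gives $\Lambda\le C\sqrt{NL}\ln(1+\delta)$. ∎

***Proof of Theorem 1.*** We use the inversion of [8]. The Fourier transform of $\psi_n^2$ is $\mathcal L_n(k)=e^{-k^2/4}L_n(k^2/2)$, where $L_n$ is the Laguerre polynomial. These functions form an orthonormal basis for the measure $k\,dk$ on $(0,\infty)$. Define

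$$s_n=\int_0^\infty\hat V(k)\,e^{-\sigma^2k^2/4}\mathcal L_n(k)\,k\,dk .$$

We have $1/N\le\sigma^2\le1$. The Cauchy–Schwarz and Plancherel identities give

$$|s_n|^2\le\sigma^{-1}\int_0^\infty|\hat V|^2dk\le\pi\sqrt N/\sigma\le4N. \tag{A3}$$

To bound the high orders, we use the Laguerre generating function

$$\sum_nz^n\mathcal L_n(k)=(1-z)^{-1}\exp\Big(-\frac{k^2}4\,\frac{1+z}{1-z}\Big)$$

and the identity, valid for $\operatorname{Re}\omega>0$,

$$\int_0^\infty\cos(ky)\,e^{-\omega k^2/4}k\,dk=\frac2\omega\,\Omega\Big(\frac{y^2}\omega\Big),\qquad\Omega(\zeta)=1-2\zeta\int_0^1e^{-\zeta(1-v^2)}dv .$$

With $d(z)=1+\sigma^2+(1-\sigma^2)z$, they yield

$$\sum_ns_nz^n=\frac2{d(z)}\int V(y)\,\Omega\Big(y^2\,\frac{1-z}{d(z)}\Big)dy. \tag{A4}$$

The right side is analytic on the disk $|z|\le1+\sigma^2$, and $|d|\ge\sigma^2$ there. The Möbius map $(1-z)/d(z)$ sends the boundary of this disk to a circle symmetric about the real axis. Its real part is smallest at $z=1+\sigma^2$, where it is at least $-\sigma^2/2$.

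Since $y^2\le N/4$, the modulus of (A4) on the boundary is at most $6N^{7/2}e^{N\sigma^2/8}$. Cauchy's estimate, together with $\ln(1+\sigma^2)\ge\sigma^2\ln2$ and $\Lambda\ge\ln N$, gives

$$\sum_{n>N/4}|s_n|\le12N^{9/2}e^{-N\sigma^2/25}\le\varepsilon .$$

The series $\sum s_n\psi_n^2$ therefore converges absolutely. It equals $V*g_\sigma$, because the two have the same Fourier transform.

Take $p_n=4Nf_n+s_n$ for $n\le N/4$, and $p_n=4Nf_n$ for $N/4<n\le N$. These weights are non-negative by (A1) and (A3), and the omitted terms contribute at most $\varepsilon$. Finally, (A2) gives $4NG(u)\le4Ne^{-N/8}\le\varepsilon$ for $u\le N/2$. ∎

***Proof of Corollary 5.*** Apply Theorem 1 with tolerance $\varepsilon'=\varepsilon/10$ to the indicator function of $|x|\le\sqrt N/2$. Put $\Delta=\sigma\sqrt{\ln(1/\varepsilon')}=O(\Lambda/\sqrt N)$. Then:

- $I\ge4N+1-3\varepsilon'$ for $|x|\le\sqrt N/2-\Delta$;
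- $I\le4N+1+\varepsilon'$ everywhere;
- $I\le4N+2\varepsilon'$ for $|x|\ge\sqrt N/2+\Delta$.

Dividing by $1-5\varepsilon'$ gives a box with $\delta=O(\Lambda/N)$ and $D=O(N)$. The lower bound is Theorem 4(b), since $L=O(\Lambda)$. ∎

## Appendix B. Limits on the wall width

***Growth off the real axis.*** A coherent or incoherent profile of order $N$ equals $e^{-x^2}$ times a polynomial of degree at most $2N$. We use the standard weighted Bernstein–Walsh argument [13].

Put $R=\sqrt{2N}$, and choose the branch $\sqrt{\zeta^2-R^2}\sim\zeta$ at infinity. The function

$$I(z)\exp\Big(2\int_R^z\sqrt{\zeta^2-R^2}\,d\zeta\Big)$$

is single-valued, analytic and bounded outside $[-R,R]$. On that segment its modulus is at most $D+\varepsilon$, so the maximum principle gives the same bound everywhere.

If $a\ge R+1$, this implies $I(a)\le(D+\varepsilon)e^{-2}<D$, contrary to (3). Also, the real part of the integral is non-negative on the real axis. Integrating vertically from that axis, we conclude that

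$$a\le3\sqrt N,\qquad|I(z)|\le(D+\varepsilon)\exp\big(2|\operatorname{Im}z|\sqrt{2N+|z|^2}\big). \tag{B1}$$

***Proof of Theorem 4(b).*** Let $h=\min\{a,L/\sqrt N\}$ and consider the ellipses $z=a-h+h\cosh(r+i\varphi)$. At $r=0$ we have $|I-D|\le\varepsilon$. At $r=1$, (B1) gives $|I-D|\le\varepsilon e^{C_1L}$ for an absolute $C_1\ge1$. Hadamard's three-circles theorem then gives $|I-D|\le\varepsilon e^{C_1Lr}$ for $0\le r\le1$.

At the point $(1+\delta)a$ we have $|I-D|\ge1$, so this point has $r\ge\Lambda/(C_1L)$. It also satisfies $\delta a/h=\cosh r-1\ge r^2/2$. Since $h/a\ge\min\{1,L/3N\}$, the claim follows. ∎

***Proof of Theorem 4(a).*** Let $\rho=\rho_0/D$, where $\rho_0$ is a small absolute constant, and put

$$\ell=\min\{a/4,\ (\rho/12a)^{1/3}\},\qquad y=(x-a)/\ell,\qquad y_0=\delta a/\ell .$$

By (B1), $\ell/a\ge cD^{-1/3}N^{-2/3}$. It therefore suffices to prove $y_0\ge ce^{-\pi D}$, and we may assume $y_0<1$.

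For a function $f$ of $y$, define an average and a truncated Hilbert transform by

$$\langle f\rangle=\frac18\int_{-4}^4f\,dy,\qquad\mathcal Hf=\frac1\pi\int_0^1w(y)\,\frac{f(-y)-f(y)}y\,dy,$$

where $w(y)=(1-y)-(1-y/y_0)_+$. We claim that every mode satisfies

$$\mathcal H\psi_n^2\le(1+C\rho)\langle\psi_n^2\rangle. \tag{B2}$$

In the variable $y$, the mode equation reads $\psi_n''=-(\nu+W)\psi_n$, with $\nu=\ell^2(E_n-a^2)$. On $[-4,4]$ we have $|W|\le8a\ell^3+16\ell^4\le\rho$.

*Case $\nu\le-\rho$.* The interval lies beyond the turning point, so $f=\psi_n^2$ is convex and decreasing. Put $m=|f'(-1)|$. For $0\le y\le1$ we have $f(-y)-f(y)\le2my$, so $\mathcal Hf\le m/\pi$. For $0\le s\le3$ we have $f(-1-s)\ge ms$, so $\langle f\rangle\ge9m/16$. This proves (B2).

*Case $\nu>-\rho$.* Put $k=\sqrt{\max\{\nu,0\}}$. Let $\phi=\alpha\cos ky+\beta\sin(ky)/k$ have the same value and derivative as $\psi_n$ at $y=0$. The case $k=0$ is understood as a limit. Define

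$$\Phi(v)=\int_0^1(1-y)\frac{\sin vy}y\,dy=\int_0^v\frac{1-\cos s}{s^2}\,ds,$$

which increases from $0$ to $\pi/2$. With $v=2k$ and $S=\sin(4v)/(4v)$, direct integration gives

$$|\mathcal H\phi^2|=\frac{|\alpha\beta|}k\,\frac2\pi\big[\Phi(v)-\Phi(vy_0)\big],$$

$$\langle\phi^2\rangle=\frac{\alpha^2(1+S)}2+\frac{\beta^2(1-S)}{2k^2}\ \ge\ \frac{|\alpha\beta|}k\sqrt{1-S^2}.$$

The inequality $\sin^{-2}z\ge z^{-2}+1/3$ implies $\sqrt{1-S^2}\ge4v/\sqrt{16v^2+3}$. This lower bound is at least $2\Phi(v)/\pi$, as follows.

- For $v\le3$, use $\Phi(v)\le v/2$ and $\sqrt{147}<4\pi$.
- For $v\ge3$, integration by parts gives $\pi/2-\Phi(v)\ge1/v-2/v^2\ge1/(3v)$, while $4v/\sqrt{16v^2+3}\ge1-3/(32v^2)$.

Hence $\mathcal H\phi^2\le\langle\phi^2\rangle$.

It remains to compare $\psi_n$ with $\phi$. All maxima below are over $[-4,4]$. Variation of constants, with $|\sin(ks)/k|\le|s|$, gives $|\psi_n-\phi|\le\rho y^2\max|\psi_n|$. For $\rho\le1/32$, it follows that

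$$|\psi_n^2-\phi^2|\le6\rho y^2\max\phi^2 .$$

Moreover, $\max\phi^2\le C\langle\phi^2\rangle$ uniformly in $k$. This follows by direct integration for $k\ge1$, and by compactness of the family of two-dimensional spaces for $0\le k\le1$. Replacing $\phi$ by $\psi_n$ therefore changes each of $\mathcal H\phi^2$ and $\langle\phi^2\rangle$ by at most $C\rho\langle\phi^2\rangle$. This proves (B2).

We now use the positivity of the weights. Summing (B2) gives

$$\mathcal HI\le(1+C\rho)(D+\varepsilon)\le D+C .$$

By (3), the difference in the integrand of $\mathcal HI$ is at least $1$ for $y\ge y_0$. For $y<y_0$ it is at least $-\varepsilon$, and there $0\le w\le y/y_0$. Hence

$$\pi\,\mathcal HI\ge\ln(1/y_0)-1-\varepsilon .$$

Comparing the two estimates gives $y_0\ge ce^{-\pi D}$. ∎

Part (a) implies $X\le\pi D+\frac13\ln D+C$. If $D\ge X/\pi$, the lower bound in (5) is immediate. Otherwise, it follows by using $\ln D\le\ln(1+X)$.

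## Appendix C. Construction of the optimal box

We keep $\kappa$, $A$ and $q_\sigma$ from (6), and define

$$\hat\kappa(\tau)=\int\kappa(y)e^{i\tau y}dy,\qquad\Theta(v)=\int_v^\infty\kappa,\qquad\Theta_\sigma(u)=\Theta\Big(\frac{u-A}\sigma\Big).$$

The step $\Theta_\sigma$ decreases from $1$ for $u\le A$ to $0$ for $u\ge A+\sigma$. The function $\hat\kappa$ decays rapidly, and $|\hat\kappa|,|\hat\kappa'|\le1$. For a function $h(E)$, write $\mathcal S[h]=\sum_{n\ge0}h(E_n)\psi_n^2$.

Suppose that $h(E)=\int P(t)e^{-iEt}dt$, that $\sum|h(E_n)|<\infty$, and that $P(t)|\sin2t|^{-1/2}$ is integrable. Let $z$ tend radially to $e^{-2it}$ in (1). Dominated convergence gives

$$\mathcal S[h]=\int P(t)\,\mathcal K(t,u)\,dt,\qquad\mathcal K(t,u)=\frac{e^{-iu\tan t}}{(2\pi i\sin2t)^{1/2}}\quad\text{for }|t|<\frac\pi2. \tag{C1}$$

For all real $t$ with $\sin 2t\neq0$, $|\mathcal K|=|2\pi\sin2t|^{-1/2}$.

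### C.1 Soft steps

**Lemma 6.** *Let $1\le\sigma\le16A$. The weights $q_\sigma(E_n)$ are non-negative and vanish for $n>N$. For $0\le u\le E_N$,*

$$|\mathcal S[q_\sigma]-\Theta_\sigma(u)|\le CN/\sigma^3 .$$

*Proof.* The first assertions follow from (6), since $A+\sigma\le17A<E_N$.

The function $F(u)=\Theta_\sigma(u)-\Theta(1+u/\sigma)$ is smooth, has compact support, and equals $\Theta_\sigma$ for $u\ge0$. Write $F(u)=\int f(t)e^{-iut}dt$, so that $|f(t)|\le|\hat\kappa(\sigma t)|/(\pi|t|)$. For $E\ge0$,

$$q_\sigma(E)=-2\int_0^\infty F'(E+v)\,v^{-1/2}dv=2\sqrt\pi\int f(t)\,(it)^{1/2}e^{-iEt}dt .$$

For $|t|\le\pi/4$, the integrand in (C1) is therefore $f(t)(2t/\sin2t)^{1/2}e^{-iu\tan t}$. It differs from $f(t)e^{-iut}$ by at most $C|f(t)|(t^2+u|t|^3)$. This difference integrates to $O(\sigma^{-2}+u\sigma^{-3})$.

The range $|t|>\pi/4$ contributes $O(\sigma^{-3})$ to both integrals, by the decay of $\hat\kappa$. ∎

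We shall repeatedly use the following normalization. Suppose that a profile of order $N$ is within $\eta<1/2$ of $\Theta_{\delta A}+\Pi$ for $0\le u\le E_N$. Suppose also that $\Pi$ is non-increasing and equals a constant $\Pi_0$ for $u\le A$. Since $I$ decreases for $u\ge E_N$, the profile $I/(1-2\eta)$ satisfies (3) with

$$a=\sqrt A,\qquad\text{ripple }\ \frac{2\eta}{1-2\eta},\qquad D=\frac{\Pi_0+1-\eta}{1-2\eta}. \tag{C2}$$

Taking $\Pi=0$ and $\eta=\varepsilon/4$ in (C2), Lemma 6 proves the statement following (6).

### C.2 Oscillating weights

Fix an integer $J\ge4$ and a number $K\ge2$, and let $A\ge1$. Let $\beta(\tau)$ be smooth and supported in $[K^{-2}A^{-1/3}/2,\ 1/(2J)]$. Assume that each $|\tau^k\beta^{(k)}(\tau)|$ is bounded by a constant depending only on $k$. For $1\le j<J$, define

$$h_j[\beta](E)=\sqrt{\frac j\pi}\,e^{-i\pi/4}\int_0^{\pi/2}\beta(\tan t)^j\,\frac{\sec t}{\sqrt{\tan t}}\,e^{ij(A\tan t-Et)}dt .$$

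Also put

$$\mathcal R(E)=\frac{A^{1/2}}{(A^{1/3}+|E-A|)^2}.$$

**Lemma 7.**

*(i) For $E>A$, put $\tau=\sqrt{E/A-1}$ and $\zeta=\beta(\tau)e^{i(A\tau-E\arctan\tau)}$. Then*

$$h_j[\beta](E)=(E-A)^{-1/2}\zeta^j+O_{J,K}(\mathcal R(E)).$$

*For $E\le A$ the same estimate holds without the first term.*

*(ii) For all $u\ge0$,*

$$\mathcal S[h_1[\beta]]=\int_0^\infty\beta(\tau)\,e^{-i\tau(u-A)}\frac{d\tau}{2\pi i\tau}.$$

*(iii) If $j\ge2$ and $\beta$ vanishes for $\tau<KA^{-1/3}/2$, then $|\mathcal S[h_j[\beta]]|\le C_JK^{-3/2}$ for all $u\ge0$.*

*Proof.* We use two standard estimates. The first is stationary phase [14, Theorem 7.7.5]. Suppose that $\varphi''$ is bounded below by a positive constant, that $\varphi'(y_*)=0$, and that $g$ has compact support. Then

$$\int g\,e^{i\lambda\varphi}dy=g(y_*)\sqrt{\frac{2\pi}{\lambda\varphi''(y_*)}}\;e^{i\lambda\varphi(y_*)+i\pi/4}+O(\lambda^{-3/2}),$$

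uniformly when the supports and the derivatives of $g$ and $\varphi$ are uniformly bounded. The second is van der Corput's estimate [15, Chapter VIII, §1]. If $|\Psi''|\ge\mu$ on an interval, then on that interval

$$\Big|\int g\,e^{i\Psi}\Big|\le C\mu^{-1/2}\Big(\sup|g|+\int|g'|\Big).$$

(i) Use a smooth dyadic partition with pieces supported in $T/2\le t\le2T$. Only $c_KA^{-1/3}\le T\le1/4$ occurs. After the substitution $t=Ty$, the phase is $j\lambda(\varphi_T(y)-\mu y)$, where

$$\lambda=AT^3,\qquad\mu=\frac{E-A}{AT^2},\qquad\varphi_T(y)=\frac{\tan Ty-Ty}{T^3}.$$

On $[1/4,4]$, the derivatives of $\varphi_T$ are bounded uniformly in $T$, and $\varphi_T''\ge1/2$. The amplitude is $T^{1/2}$ times a function with uniformly bounded derivatives.

If the stationary point lies in $[1/3,3]$, apply stationary phase. Otherwise, $|\varphi_T'-\mu|\ge c(1+|\mu|)$ on $[1/2,2]$, and we integrate by parts three times. In both cases the error is at most

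$$C_{J,K}\,\frac{T^{1/2}\lambda^{-3/2}}{(1+|\mu|)^3}=C_{J,K}\,\frac{A^{1/2}\,AT^2}{(AT^2+|E-A|)^3}.$$

These errors sum to $O_{J,K}(\mathcal R)$. The stationary point satisfies $A\sec^2t=E$, and the second derivative of the original phase is $2jA\sec^2t\tan t$. The leading terms therefore sum to $\zeta^j/(\sqrt A\,\tau)$, as claimed.

(ii) Part (i) gives the summability required for (C1). Hence

$$\mathcal S[h_j[\beta]]=\int g(t)\,e^{i\Psi(t)}dt,\qquad\Psi=jA\tan t-u\tan jt,$$

where

$$g(t)=\sqrt{\frac j\pi}\,e^{-i\pi/4}\,\frac{\beta(\tan t)^j\sec t}{(\tan t)^{1/2}(2\pi i\sin2jt)^{1/2}} .$$

For $j=1$, we have $g=\beta(\tan t)/(2\pi i\sin t\cos t)$. The substitution $\tau=\tan t$ proves (ii).

(iii) On the support, $jt\le1/2$, $|g|\le C_J/t$ and $|g'|\le C_J/t^2$. If $u\ge A/2$, the inequality $\tan jt\ge j\tan t$ gives

$$-\Psi''\ge2j\sec^2t\,\tan t\,(j^2u-A)\ge4At .$$

By van der Corput's estimate, the dyadic piece at scale $T$ is at most $C_J(AT^3)^{-1/2}$.

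If $u<A/2$, then $\Psi'\ge jA[1-\frac12\sec^2(\frac12)]\ge A/2$ and $|\Psi''|\le C_JA$. One integration by parts bounds the piece by $C_J/(AT)\le C_J(AT^3)^{-1/2}$.

Summing over $T\ge cKA^{-1/3}$ proves (iii). ∎

### C.3 Proof of the upper bound in Theorem 3

Put $c_j=1-j/J$. Choose $J\ge4$ and $\eta>0$ so that

$$\frac{2\eta}{1-2\eta}\le\varepsilon,\qquad\frac1{\pi c_1(1-2\eta)}\le\frac1\pi+\theta .$$

We will then choose large constants $K$, $M$, $X_0$ and $C_{\varepsilon,\theta}$, in that order. The hypothesis $C_{\varepsilon,\theta}/N\le\delta\le1$ allows us to assume that $N$ is large and that $\delta\ge20JK/N$.

We may also assume $X\ge X_0$. Otherwise, replace $\delta$ by the smaller value $e^{-X_0}N^{-2/3}$, which changes the desired bound only by a constant.

Define

$$\sigma_w=\delta A,\qquad\tau_*=K/\sigma_w,\qquad\sigma_0=KA^{1/3},\qquad\sigma_1=MA^{1/3},\qquad\sigma_2=4A\tau_*^2 .$$

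Then $\sigma_w\le A^{1/3}$, $\tau_*\le1/(2J)$ and $\sigma_2=4\cdot10^{4/3}K^2e^{2X}A^{1/3}\le A$. We take $X_0$ and $N$ large enough that $\sigma_1\le\sigma_2$ and $\sigma_0\le A$.

***Step 1: a sharp step with signed weights.*** With $b(\tau)=\hat\kappa(\sigma_w\tau)-\hat\kappa(\sigma_0\tau)$, Fourier inversion gives

$$\Theta_{\sigma_w}(u)-\Theta_{\sigma_0}(u)=2\operatorname{Re}\int_0^\infty b(\tau)\,e^{-i\tau(u-A)}\frac{d\tau}{2\pi i\tau}.$$

Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Put $\chi_K(\tau)=\chi(A^{1/3}\tau/K)$ and

$$\beta_{\rm lo}=b\,\chi_K\,[1-\chi(K^2A^{1/3}\tau)],\qquad\beta_{\rm hi}=\hat\kappa(\sigma_w\tau)\,\chi(\tau/\tau_*)\,(1-\chi_K).$$

Both functions satisfy the hypotheses of Section C.2, and $|\beta_{\rm hi}|\le1$.

The remainder $b-\beta_{\rm lo}-\beta_{\rm hi}$ is a sum of three terms:

- one supported in $\tau\le K^{-2}A^{-1/3}$ and bounded by $2\sigma_0\tau$;
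- one supported in $\sigma_0\tau\ge K^2/2$ and bounded by $|\hat\kappa(\sigma_0\tau)|$;
- one supported in $\sigma_w\tau\ge K/2$ and bounded by $|\hat\kappa(\sigma_w\tau)|$.

The absolute value of each has integral $O(1/K)$ with respect to $d\tau/\tau$. Now define

$$s=q_{\sigma_0}+2\operatorname{Re}h_1[\beta_{\rm lo}]+\frac2{c_1}\sum_{j=1}^{J-1}c_j\operatorname{Re}h_j[\beta_{\rm hi}]. \tag{C3}$$

Lemma 6 and Lemma 7(ii), (iii) give $\mathcal S[s]=\Theta_{\sigma_w}+O_J(1/K)$ for $0\le u\le E_N$. Fix $K$ so that this error is at most $\eta/3$.

***Step 2: the negative part of the weights.*** The terms with $j\ge2$ in (C3) barely affect the potential, but they make the weights less negative. Positivity of the Fejér kernel and the minimum principle give

$$1+2\sum_{j=1}^{J-1}c_j\operatorname{Re}\zeta^j\ge0\qquad(|\zeta|\le1).$$

Apply Lemma 7(i), and write $\Delta=E-A$. The leading term for $\beta_{\rm lo}$ is supported where $\Delta$ is comparable to $A^{1/3}$, so it is $O_K(\mathcal R)$. The leading terms for $\beta_{\rm hi}$ vanish outside $A^{1/3}\le\Delta\le\sigma_2/4$. Thus

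$$s(E)\ge-\frac{\mathbf 1\{A^{1/3}\le\Delta\le\sigma_2/4\}}{c_1\sqrt\Delta}-C_*\mathcal R(E), \tag{C4}$$

where $C_*$ depends only on $J$ and $K$.

For $E>3A$, all the leading terms and $q_{\sigma_0}$ vanish, so $|s|\le C_*\mathcal R$. Let $\tilde s$ be $s$ with its values for $E>3A$ set to zero. This changes $\mathcal S[s]$ by $O(C_*A^{-1/2})$, which is at most $\eta/3$ for large $N$.

***Step 3: a background that is flat inside the box.*** Take $M\ge8$ and $\Gamma=(C_*+2)\sqrt M$. Choose $k_1$ with $8A\le2^{k_1}\sigma_1<16A$, and put

$$Q=\frac1{2\pi c_1}\int_{\sigma_1/4}^{\sigma_2}q_\sigma\,\frac{d\sigma}\sigma+2q_{\sigma_2}+\Gamma\sum_{k=0}^{k_1}2^{-k}q_{2^k\sigma_1}. \tag{C5}$$

From (6) we have

$$\sigma^{-1/2}\le q_\sigma\le4\sigma^{-1/2}\quad\text{if }|\Delta|\le\sigma/4,\qquad\qquad\int_\Delta^\infty q_\sigma\,\frac{d\sigma}\sigma=\frac{2\pi}{\sqrt\Delta}\quad\text{if }\Delta>0 .$$

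The second identity follows from $\int_\Delta^\infty(v-\Delta)^{-1/2}dv/v=\pi/\sqrt\Delta$. These facts show that $Q$ covers both negative terms in (C4).

- For $\sigma_1/4\le\Delta\le\sigma_2/4$, the integral in (C5) is at least $2\pi\Delta^{-1/2}-8\sigma_2^{-1/2}$. Since $c_1\ge3/4$, the first two terms of (C5) sum to at least $1/(c_1\sqrt\Delta)$.
- For $|\Delta|\le\sigma_1/4$, the term $k=0$ is at least $(C_*+2)A^{-1/6}$. This covers both terms in (C4).
- For $2^k\sigma_1/8<|\Delta|\le2^k\sigma_1/4$ with $k\ge1$, the $k$th term is at least $C_*2^{-3k/2}A^{-1/6}$. In this range $\mathcal R\le64M^{-2}4^{-k}A^{-1/6}$, so the term covers $C_*\mathcal R$.

The last two ranges include all $|\Delta|\le2A$. Therefore

$$p_n=\tilde s(E_n)+Q(E_n)\ge0\quad\text{for all }n,\qquad p_n=0\quad\text{for }n>N .$$

***Step 4: the resulting trap.*** Let $\Pi$ be the function obtained by replacing each $q_\sigma$ in (C5) by $\Theta_\sigma$. For $0\le u\le E_N$, Lemma 6 gives

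$$|\mathcal S[Q]-\Pi|\le C(1+\Gamma)M^{-3}=O\big((C_*+2)M^{-5/2}\big).$$

Fix $M$ so that this is at most $\eta/3$. The profile with weights $p_n$ is then within $\eta$ of $\Theta_{\delta A}+\Pi$.

The function $\Pi$ is non-increasing. For $u\le A$ it has the constant value

$$\Pi_0\le\frac1{2\pi c_1}\ln\frac{4\sigma_2}{\sigma_1}+2+2\Gamma=\frac X{\pi c_1}+O_{\varepsilon,\theta}(1).$$

The normalization (C2) now gives an $(\varepsilon,\delta,D)$-box with $D\le(1/\pi+\theta)X+C_{\varepsilon,\theta}$. ∎
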